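\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ab}{\mathbb{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\gamma}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\title{Polynomial arcs and the structure of arc spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

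\begin{document}
\maketitle

\begin{center}\textbf{R\'esum\'e :}\end{center}
Nous donnons une preuve courte du th\'eor\`eme de structure de Bouthier pour les
arcs non d\'eg\'en\'er\'es. On d\'eplace, par un flot formel, les arcs dont la
projection sur un espace affine est polynomiale de degr\'e born\'e. La
pro-lissit\'e rel\`eve alors de l'alg\`ebre lin\'eaire, et l'atlas obtenu est
exactement un produit $T\times\ab^{\NN}$.
\bigskip

\begin{center}\textbf{Abstract:}\end{center}
We give a short proof of Bouthier's structure theorem for non-degenerate arcs.
We take the arcs whose projection to an affine space is polynomial of bounded
degree, and move them by a formal flow. Pro-smoothness then becomes linear
algebra, and the resulting atlas is exactly a product $T\times\ab^{\NN}$. The
proof needs no reduction to complete intersections, no Weierstrass preparation
and no theory of decent schemes.

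\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Main statement}
Throughout, $k$ is an algebraically closed field and $X$ is a separated
$k$-scheme of finite type without isolated points. It need not be reduced or of
pure dimension. Let $\cL^{\bullet}X\subset\cL X$ be the open set of arcs whose
generic point lands in the smooth locus $X_{\sm}$. It is the union of the
quasi-compact opens $\cL X^{\leq d}$, formed by the arcs which meet the singular
locus to order at most $d$.

We use the terminology of \cite{Bo}. A morphism $Z\to Y$ is \emph{pro-smooth} if
$Z$ is a filtered limit of smooth $Y$-schemes with affine transition maps. It is
\emph{Weierstrass} if moreover, for each $k$-point $z$ with image $y$, there is
an isomorphism of $\widehat{\cO}_{Y,y}$-algebras
$\widehat{\cO}_{Z,z}\simeq\widehat{\cO}_{Y,y}[[a_1,\dots,a_r]]$ for some finite
$r$. A quasi-compact quasi-separated $k$-scheme $T$ is \emph{of type $(S)$} if it
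has a partition into locally closed subschemes $T_0,\dots,T_e$ of finite type
over $k$, such that each $T_0\cup\dots\cup T_i$ is open and quasi-compact.

\begin{thm}\label{main}
Let $Y$ be a non-empty quasi-compact open of $\cL^{\bullet}X$, for instance
$\cL X^{\leq d}$. There are an affine scheme $T$ of type $(S)$ and a morphism
\[
f\colon T\times\ab^{\NN}\longrightarrow Y
\]
with the following properties.
\begin{enumerate}[label=\upshape(\roman*)]
\item $f$ is Weierstrass, affine and surjective.
\item Every $k$-point of $Y$ is the image of a $k$-point at which $f$ induces an
isomorphism of formal neighborhoods.
\item If $X$ is irreducible, so is every connected component of $T$.
\end{enumerate}
If $X$ is irreducible and quasi-projective, {\upshape(i)} can also be achieved
with $T$ irreducible.
\end{thm}

This gives the structure theorem \cite[Th.~3.1.1]{Bo}. There the atlas $Z$ is
only a closed subscheme of $T\times\ab^{\NN}$, cut out by functions which vanish
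to infinite order everywhere (a \emph{decent} immersion). Here that immersion is
an isomorphism.

\begin{rmq}
Two points in the comparison with \cite{Bo} need care.
\begin{enumerate}[label=(\alph*)]
\item The introduction of \cite{Bo} announces an isomorphism of formal
neighborhoods at \emph{every} $k$-point of the atlas. The precise statement to
which it refers, Th.~3.1.1, asks only for a Weierstrass morphism. The announced
form is false (Proposition~\ref{counter}), and (ii) replaces it.
\item The atlas of \cite{Bo} is built separately over the members of a finite
open cover. Its affineness therefore presupposes that affine opens of $X$ are
affine over $X$. This is also our only use of separatedness. Likewise,
irreducibility is proved there for one piece at a time, which is (iii). The last
assertion of Theorem~\ref{main} goes further. Neither argument merges the pieces
when $X$ is not quasi-projective.
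\end{enumerate}
\end{rmq}

Here is the proof in outline. Choose local functions $x\colon X\to\ab^n$ which
are \'etale outside a hypersurface $\delta=0$. Let $T$ consist of the arcs $\g$
for which $x(\g)$ is a polynomial of degree $<N$. For suitable $\delta$, the
motion $x\mapsto x+\delta^2s$ lifts to $X$ as a power series in $s$. Putting
$s=t^c\xi(t)$ gives an automorphism of $\cL X\times\cL\ab^n$, which identifies
$T\times\cL\ab^n$ with
\[
\{(\g,\xi)\ :\ \deg\bigl(x(\g)+t^c\delta(\g)^2\xi\bigr)<N\}.
\]
These equations are affine-linear in $\xi$, and of full rank when
$N\geq c+2\ord\delta(\g)$. So the projection $(\g,\xi)\mapsto\g$ is pro-smooth.

\subsection{Relation with earlier work}
The formal neighborhood of a non-degenerate arc was decomposed by Grinberg and
Kazhdan \cite{GK} over $\CC$, and by Drinfeld \cite{Dr1} over any field.
Bouthier's proof globalizes Drinfeld's argument, as does Ng\^o's treatment of
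complete intersections \cite{Ng}. In \cite{Bo} one reduces to a complete
intersection, adjoins a Weierstrass polynomial $q$, and makes two further base
changes to divide by $tq$. Since $q$ can be a zero divisor in $A[[t]]$, the
equations obtained are equivalent to the original ones only over decent rings.
Finally, $T$ is shown to be of type $(S)$ by comparison with auxiliary schemes
$S_d$. The later results of Hauser--Woblistin \cite{HW} and Chiu \cite{Ch}
concern formal neighborhoods and strata on which the order of a Jacobian minor
is constant.

We return instead to \cite[\S3, Steps 2 and 4]{GK}. The idea of taking arcs with
polynomial projection as a slice, and of moving them along vector fields whose
poles have been cleared, is due to Grinberg and Kazhdan. They use it on formal
neighborhoods, with complex analytic flows. Our substitute for these flows is a
formal version of Drinfeld's Newton groupoid \cite{Dr2}, without the complete
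intersection hypothesis. It comes from the substitution in Tougeron's implicit
function theorem \cite{To}.

What we add is that this slice and this flow already give the global theorem.
The covering is linear, so $q$ never appears. The only cancellation of $\delta$
takes place over the noetherian ring of functions on $X$, before any arc is
considered, so decency never appears either.

Section~\ref{s1} treats the linear equations, Section~\ref{s2} the slice, and
Section~\ref{s3} the flow and the proof of Theorem~\ref{main}. Only standard
facts on smooth and \'etale morphisms are used. Section~\ref{s4} is not needed
for the theorem. It contains the counterexample, and the stratification which,
with the atlas, is the geometric input for the cohomological applications in
\cite[\S4]{Bo}. We do not revisit those applications.

\section{Division and pro-smooth morphisms}\label{s1}

\subsection{Notation}
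For a series or a vector of series $g$ with coefficients in a ring $A$, write
$g=\sum g^{(i)}t^i$. The condition $\deg g<N$ means that $g^{(i)}=0$ for all
$i\geq N$. For $g\in A[[t]]$ and $u\in\Spec A$, let $\ord_u g$ be the order of
the image of $g$ in $\kappa(u)[[t]]$. For $n\geq1$ we have
$\cL\ab^n\simeq\ab^{\NN}$. The formal neighborhood of a $k$-point is determined
by its points in \emph{test rings}, that is, local $k$-algebras with residue
field $k$ and nilpotent maximal ideal.

\subsection{The scheme of divisions}
The following scheme parametrizes the ways of dividing $h$ by $g$ with a
remainder of degree $<N$.

\begin{prop}\label{div}
Let $U=\Spec A$ be a $k$-scheme, $g\in A[[t]]$ and $h\in A[[t]]^n$. Assume that
$\ord_u g\leq N$ for all $u\in U$. Let $Z\subset U\times\cL\ab^n$ be the closed
subscheme defined by $\deg(h+g\xi)<N$. Then $Z\to U$ is Weierstrass, and its
fiber over $u$ is an affine space of dimension $r=n(N-\ord_u g)$. At a $k$-point
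above $u$ we have $\widehat{\cO}_{Z}\simeq\widehat{\cO}_{U,u}[[a_1,\dots,a_r]]$.
\end{prop}

\begin{proof}
For $j\geq N$, let $Z_j\subset U\times\ab^{nj}$ be the scheme of those $\xi$
modulo $t^j$ for which the coefficients of $t^N,\dots,t^{j-1}$ in $h+g\xi$
vanish. These equations are affine-linear in $\xi$. Their linear part is
surjective at each $u$, because $t^N\in g\,\kappa(u)[[t]]$. Hence $Z_j$ is smooth
over $U$, and $Z=\varprojlim Z_j$ is pro-smooth.

Fix $u$ and put $\nu=\ord_u g$. Let $\rho\colon Z\to U\times\ab^r$ be the
$U$-morphism given by the coefficients of $t^{\nu},\dots,t^{N-1}$ in $h+g\xi$.
We claim:
\begin{itemize}
\item[$(*)$] $\rho$ is bijective on points with values in any $A$-algebra $A'$ in
which $g^{(\nu)}$ is a unit and the ideal $J=(g^{(0)},\dots,g^{(\nu-1)})$ is
nilpotent.
\end{itemize}
Over $A'$, write $g=g_-+t^{\nu}w$, where $\deg g_-<\nu$ and $w$ is a unit. Let
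$Q$ be the operator which drops the terms of degree $<\nu$ and divides by
$t^{\nu}$. Then
\[
Q(g\xi)=w\,(\xi+E\xi),\qquad\text{where } E\xi=w^{-1}Q(g_-\xi).
\]
The operator $E$ maps $J^i[[t]]$ into $J^{i+1}[[t]]$, so it is nilpotent. Thus
$\xi\mapsto Q(h+g\xi)$ is a bijection of $A'[[t]]^n$. Under it, $Z(A')$
corresponds to the vectors of degree $<N-\nu$, which proves $(*)$.

Applied to $\kappa(u)$-algebras, $(*)$ describes the fiber. Applied to test
rings, it describes the formal neighborhoods.
\end{proof}

\section{Non-noetherian slices}\label{s2}

\subsection{Charts}
Let $R$ be a $k$-algebra of finite type. We need only $R=k$, except for the last
assertion of Theorem~\ref{main}. For $V=\Spec B$ of finite type over $R$, let
$\cL V$ be the affine $R$-scheme $A\mapsto\Hom_R(B,A[[t]])$. An element $b\in B$
gives a series $b(\g)=\sum b^{(i)}t^i$ whose coefficients are functions on
$\cL V$.

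\begin{defi}\label{chart}
A \emph{chart} is a triple $(V,x,\delta)$, with $x\in B^n$, $n\geq1$ and
$\delta\in B$, such that:
\begin{enumerate}[label=(\alph*)]
\item $x\colon V\to\ab^n_R$ is \'etale on $D(\delta)$;
\item $\delta$ annihilates $\Omega_{V/\ab^n_R}$;
\item the map $\delta B\to B_{\delta}$ is injective.
\end{enumerate}
\end{defi}

If (a) holds, then (b) and (c) hold once $\delta$ is replaced by a large power.
Indeed, $\Omega_{V/\ab^n_R}$ is finitely generated and vanishes on $D(\delta)$,
and the annihilators of the powers of $\delta$ stabilize.

Given a chart, complete $x$ to a system of generators $(x,y)$ of $B$, with
$y\in B^m$. Write $B=R[\sx,\sy]/I$. The module $\Omega_{V/\ab^n_R}$ is the
cokernel of the $B$-linear map $\partial/\partial\sy\colon I/I^2\to B^m$. By (b),
there is therefore a vector $F=(F_1,\dots,F_m)$ of elements of $I$ such that
\begin{equation}\label{jac}
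\frac{\partial F}{\partial\sy}(x,y)=\delta\cdot\mathrm{Id}_m .
\end{equation}
The $F_i$ need not generate $I$.

\subsection{Arcs with polynomial projection}

\begin{prop}\label{slice}
Let $(V,x,\delta)$ be a chart, and let $U=D(\varphi)$ be a principal open of
$\cL V$ on which $\ord\delta(\g)\leq e$. For every $N$, the closed subscheme
$T\subset U$ defined by $\deg x(\g)<N$ is of type $(S)$.
\end{prop}

\begin{proof}
For $0\leq i\leq e$, let $T_i\subset T$ be the subscheme on which
$\delta^{(0)}=\dots=\delta^{(i-1)}=0$ and $\delta^{(i)}$ is invertible. These
partition $T$, and
$T_0\cup\dots\cup T_i=D(\delta^{(0)})\cup\dots\cup D(\delta^{(i)})$ is open and
quasi-compact. It remains to see that $T_i$ is of finite type.

Consider the universal arc $(x,y)$ over $T_i$. For $j>i$, write $y=\bar y+t^jw$
with $\deg\bar y<j$. Taylor's formula at $(x,y)$ and \eqref{jac} give
\[
F(x,\bar y)\equiv-t^j\,\delta\,w \pmod{t^{2j}}.
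\]
As $i+j<2j$, the coefficient of $t^{i+j}$ in $F(x,\bar y)$ equals
$-\delta^{(i)}y^{(j)}$. So $y^{(j)}$ is a polynomial in $1/\delta^{(i)}$, the
coefficients of $x$, and $y^{(0)},\dots,y^{(j-1)}$. By induction on $j$, the
$R$-algebra $\cO(T_i)$ is generated by $1/\varphi$, $1/\delta^{(i)}$ and the
entries of $x^{(0)},\dots,x^{(N-1)},y^{(0)},\dots,y^{(i)}$.
\end{proof}

\begin{rmq}
This recursion is the usual one of motivic integration (cf.\ \cite{DL}). Note
that each $T_i$ is cut out by finitely many equations in an open of $T$. Hence
the maximal ideal at a $k$-point of $T$ is finitely generated, and the completed
local ring is noetherian, as required in the introduction of \cite{Bo}.
\end{rmq}

\section{Construction of the atlas}\label{s3}

\subsection{A formal flow}
Fix a chart $(V,x,\delta)$ and variables $s=(s_1,\dots,s_n)$.

\begin{lem}\label{flow}
There is an $R$-algebra homomorphism $\tau\colon B\to B[[s]]$, equal to the
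identity modulo $(s)$, such that $\tau(x)=x+\delta^2s$.
\end{lem}

\begin{proof}
By Taylor's formula and \eqref{jac},
\[
F(x+\delta^2s,\;y+\delta\eta)=\delta^2\bigl(\eta-H(s,\eta)\bigr),
\]
where the entries of $H$ lie in the ideal $(s)+(\eta)^2$ of $B[s,\eta]$. The map
$\eta\mapsto H(s,\eta)$ is an $(s)$-adic contraction of $(s)B[[s]]^m$. Let $\eta$
now denote its fixed point. For the same reason, the image of $\eta$ is the only
fixed point in $(s)B_{\delta}[[s]]^m$.

Since $x$ is \'etale on $D(\delta)$, the identity of $B_\delta$ lifts to an
$R$-algebra homomorphism $\tau'\colon B_{\delta}\to B_{\delta}[[s]]$ with
$\tau'(x)=x+\delta^2s$. Applying $\tau'$ to $F(x,y)=0$ shows that
$(\tau'(y)-y)/\delta$ is a fixed point. Hence $\tau'(y)=y+\delta\eta$.

Let $G\in I$. The series $G(x+\delta^2s,y+\delta\eta)\in B[[s]]$ has its
coefficients in $\delta B$, because $G(x,y)=0$. Its image in $B_{\delta}[[s]]$ is
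$\tau'(G(x,y))=0$. By Definition~\ref{chart}(c), the series is zero. So
$(x,y)\mapsto(x+\delta^2s,\,y+\delta\eta)$ defines $\tau$.
\end{proof}

\subsection{The product decomposition}

\begin{prop}\label{local}
Let $U=D(\varphi)$ be a principal open of $\cL V$ on which
$\ord\delta(\g)\leq e$. There are an affine scheme $T$ of type $(S)$ and a
Weierstrass morphism $T\times\ab^{\NN}\to U$ whose fibers are affine spaces. It
induces isomorphisms of formal neighborhoods above the $k$-points at which
$\ord\delta(\g)=e$.
\end{prop}

\begin{proof}
Choose $c>e$ such that $\varphi(\g)$ depends only on $\g$ modulo $t^c$. Put
$N=c+2e$, and let $T\subset U$ be the scheme of Proposition~\ref{slice}.

Let $C=B[\xi_1,\dots,\xi_n]$. Define a continuous $R[t]$-algebra endomorphism
$\sigma$ of $C[[t]]$ by
\[
\sigma(b)=\tau(b)\big|_{s=t^c\xi}\quad(b\in B),\qquad\sigma(\xi)=\xi .
\]
It is the identity modulo $t^c$. It therefore induces the identity on the
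$t$-adic graded ring, and is an automorphism. Now the $A$-points of
$\cL V\times\cL\ab^n$ are the $R[t]$-algebra homomorphisms $C[[t]]\to A[[t]]$.
Composition with $\sigma$ is thus an automorphism
$\Phi\colon(\g,\xi)\mapsto(\g',\xi)$ of the scheme $\cL V\times\cL\ab^n$, with
\[
\g'\equiv\g\pmod{t^c},\qquad x(\g')=x(\g)+t^c\delta(\g)^2\xi .
\]
By the first relation, $\varphi(\g')=\varphi(\g)$. By the second,
\[
\Phi^{-1}(T\times\cL\ab^n)=
\bigl\{(\g,\xi)\in U\times\cL\ab^n\ :\
\deg\bigl(x(\g)+t^c\delta(\g)^2\xi\bigr)<N\bigr\}.
\]
This is the scheme $Z$ of Proposition~\ref{div}, for $h=x(\g)$ and
$g=t^c\delta(\g)^2$. The order of $g$ is at most $N$ on $U$, with equality where
$\ord\delta(\g)=e$. So $T\times\ab^{\NN}\simeq Z\to U$ has the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\upshape(i)} and {\upshape(ii)}]
An arc $\g\in Y$ factors through any affine open $V\subset X$ containing its
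origin, and sends its generic point to a smooth point $v$. Choose functions
$x_1,\dots,x_n$ on $V$ whose differentials form a basis of $\Omega_V$ at $v$.
Here $n\geq1$, since $X$ has no isolated point. Then $x$ is \'etale on a
principal neighborhood $D(\delta)$ of $v$, and we obtain a chart with
$\delta(\g)\neq0$.

By quasi-compactness, there are finitely many charts and an integer $e_0$ such
that every point of $Y$ has $\ord\delta(\g)\leq e_0$ in one of them. For each of
these charts and each $e\leq e_0$, write the quasi-compact open
$Y\cap D(\delta^{(e)})$ as a finite union of non-empty principal opens $U$ of
$\cL V$. On such a $U$ we have $\ord\delta(\g)\leq e$, and every point of $Y$
lies in some $U$ for which equality holds.

Let $f$ be the disjoint union of the morphisms $T_U\times\ab^{\NN}\to U\subset Y$
given by Proposition~\ref{local}. Its source is $T\times\ab^{\NN}$, where
$T=\coprod T_U$ is affine of type $(S)$. It is Weierstrass and surjective, and it
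satisfies (ii). It is affine because its source is affine and $Y$ is separated.
\end{proof}

\subsection{Irreducibility}
Assume that $X$ is irreducible.

\begin{proof}[Proof of {\upshape(iii)}]
We first recall why $Y$ is irreducible (cf.\ \cite{IK}). The scheme
$\cL X_{\sm}$ is a limit of affine-space bundles over $X_{\sm}$, hence
irreducible. If $\g$ is a point of $\cL^{\bullet}X$ with residue field $K$, then
$\g(a+t)$ is a $K[[a]]$-point of $\cL X$. Its closed point is $\g$ and its
generic point lies in $\cL X_{\sm}$. So $\cL X_{\sm}$ is dense in
$\cL^{\bullet}X$.

Each $U$ is therefore irreducible. The morphism $T_U\times\ab^{\NN}\to U$ is
pro-smooth, hence flat, so its generic fiber is dense. That fiber is an affine
space. Thus $T_U\times\ab^{\NN}$ and $T_U$ are irreducible.
\end{proof}

\begin{proof}[Proof of the last assertion]
We place all the pieces in one family over $R=k[\lambda]$. Embed $X$ as an open
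of a projective scheme $\bar X$. List the opens $U$ above as $U_1,\dots,U_l$,
with charts $(V_i,x_i,\delta_i)$. We may choose them so that
$V_i=\{h_i\neq0\}\subset\bar X$, where the $h_i$ are forms of the same positive
degree vanishing on $\bar X\smallsetminus X$. Take distinct
$\lambda_1,\dots,\lambda_l\in k$. Lagrange interpolation of the $h_i$ gives a
form $h$ over $R$ such that $V=\{h\neq0\}$ is an affine open of $X\times\ab^1$
with fiber $V_i$ at $\lambda_i$. Lift the $x_i$ to $x\in\cO(V)^{\dim X}$.

We use the following fact twice. Let $W$ be affine, $W_0\subset W$ closed and
$O\subset W$ open. Then a principal open of $W_0$ contained in $O$ is the trace
of a principal open of $W$ contained in $O$. Indeed, a power of its equation
lifts to an ideal defining $W\smallsetminus O$.

First take $W=V$ and $W_0=\coprod V_i$, with $O$ the \'etale locus of
$x\colon V\to\ab^n_R$. This contains the $D(\delta_i)$, at whose points $V$ is
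smooth over $R$ and $dx$ is a basis of $\Omega_{V/R}$. We obtain a chart
$(V,x,\delta)$ over $R$ with $D(\delta)\cap V_i=D(\delta_i)$.

Next take $W=\cL V$, which is open in $\cL X\times\ab^1$, and
$W_0=\coprod\cL V_i$. Let $O$ be the set of points above $Y$ at which
$\delta(\g)\neq0$. We obtain a principal open $U\subset O$ containing all the
$U_i$. By quasi-compactness, $\ord\delta(\g)$ is bounded on $U$, so
Proposition~\ref{local} applies. Since $U$ is open in $Y\times\ab^1$ and maps
onto $Y$, the composite $T\times\ab^{\NN}\to U\to Y$ satisfies (i). Since $U$ is
irreducible, so is $T$, as in the proof of (iii).
\end{proof}

\section{Complements}\label{s4}

\subsection{Stratification}
The same construction gives the second geometric theorem of \cite[\S3.1]{Bo};
see also \cite{HW}.

\begin{cor}
The scheme $Y$ has a finite partition into constructible locally closed
subschemes of the form $H\times\ab^{\NN}$, with $H$ of finite type over $k$.
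\end{cor}

\begin{proof}
In Proposition~\ref{local}, let $U^{=e}\subset U$ be defined by
$\delta^{(0)}=\dots=\delta^{(e-1)}=0$. By $(*)$ with $\nu=N$, the morphism
$Z\to U$ is an isomorphism over $U^{=e}$. As $c>e$, the automorphism $\Phi$
preserves $U^{=e}\times\cL\ab^n$. Hence $U^{=e}\simeq T_e\times\ab^{\NN}$.
Finitely many of these subschemes cover $Y$. They can be refined to a partition,
because a constructible subset of $T_e\times\ab^{\NN}$ is the inverse image of a
constructible subset of some $T_e\times\ab^j$.
\end{proof}

\subsection{Remarks on formal neighborhoods}
Assertion (ii) of Theorem~\ref{main} cannot be extended to all $k$-points of the
atlas, whatever the construction.

\begin{prop}\label{counter}
Let $k=\CC$, $X=\{xy=z^2\}$ and $Y=\cL X^{\leq1}$. Let $T$ be of type $(S)$, with
noetherian completed local rings at its $\CC$-points. Let
$Z\hookrightarrow T\times\ab^{\NN}$ be a surjective closed immersion which is an
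isomorphism on the formal neighborhoods of all $\CC$-points. Then no surjective
pro-smooth morphism $f\colon Z\to Y$ is an isomorphism on the formal
neighborhoods of all $\CC$-points.
\end{prop}

\begin{proof}
Suppose that $f$ is such a morphism. The ring of an affine open of
$T_{\mathrm{red}}$ embeds in a finite product of finitely generated algebras. So
$Z_{\mathrm{red}}$ is locally the spectrum of a countably generated
$\CC$-algebra. A morphism between such spectra descends to a countable subfield
$k_0$. Every point of the descended schemes underlies a $\CC$-point, because its
residue field is countable and so embeds in $\CC$ over $k_0$. This has two
consequences.
\begin{enumerate}
\item The non-empty fiber of $f$ over $\g=(t,0,0)$ has a $\CC$-point $p$.
\item $\Omega_{Z/Y}\otimes\kappa(\zeta)=0$ for every point $\zeta$ of
$f^{-1}(\cL X_{\sm})$. Indeed, this holds at $\CC$-points by assumption, and
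$f^{-1}(\cL X_{\sm})$ is reduced, being pro-smooth over a reduced scheme.
\end{enumerate}

The schemes $Y$ at $\g$, $Z$ at $p$ and $T\times\ab^{\NN}$ at $p$ have the same
points in complete noetherian local $\CC$-algebras with residue field $\CC$. Let
$D=\CC[[a]]$, and consider for $j\geq1$ the $D[\epsilon]/(\epsilon^2)$-points
\[
v_j=(t-a,\ 0,\ \epsilon t^j).
\]
They are tangent vectors along the $D$-point $(t-a,0,0)$. None extends modulo
$\epsilon^3$, since this would make $t^{2j}$ divisible by $t-a$ in $\CC[[a,t]]$.
The component of $v_j$ in $\ab^{\NN}$ does extend, so its component in $T$ is a
non-zero tangent vector. Let $w_1,\dots,w_r$ be functions on $T$ near the image
of $p$ which topologically generate the completed local ring there. Then for
every $j$ there is an $i$ with $dw_i(v_j)\neq0$ in $D$.

On the other hand, the generic point of $\Spec D\to Z$ lies over $\cL X_{\sm}$.
By (2), at that point each $dw_i$ is a linear combination of finitely many of the
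differentials $dx^{(l)}$, $dy^{(l)}$, $dz^{(l)}$. Hence $dw_i(v_j)=0$ for all $i$
when $j$ is large, a contradiction.
\end{proof}

\end{document}
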